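# Minimal Dominating Sets in a Tree: the Exact Maximum and the Extremal Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge700$, we determine the largest number $M_n$ of minimal dominating sets in a tree with $n$ vertices, and we show that exactly one tree attains it. The ratio $M_n/95^{n/13}$ converges on each residue class modulo 13, and its infimum over all $n$ is $47^5/95^{56/13}\approx0.69353$. The proof needs no computer search. It also gives a proof by hand of Rote's bound $M_n\le95^{n/13}$.

## 1 Introduction

**Problem Statement.** A vertex set $D$ of a graph is *dominating* if each vertex outside $D$ has a neighbor in $D$. It is *minimal* if deleting any element destroys this property. We write $M(T)$ for the number of minimal dominating sets of a tree $T$, and $M_n$ for the maximum over all trees with $n$ vertices. Throughout, $\lambda=\sqrt[13]{95}\approx1.4194908$.

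**Results.** An *arm* is a pendant path with two edges, and a *snowflake* is a central vertex with some arms. A *star of snowflakes* arises from disjoint snowflakes by joining a new vertex, the *hub*, to one leaf of each. Write
$$n-1=13k+2t,\qquad -5\le t\le7 .$$
For $n\ge94$ we have $k\ge|t|$. Let $T_n$ be the star of $k$ snowflakes in which $|t|$ snowflakes have seven arms (if $t>0$) or five arms (if $t<0$), and the others have six.

**Theorem 1.**

1. *For $n\ge700$, the only $n$-vertex tree with $M_n$ minimal dominating sets is $T_n$. With $s=|t|$, and with $a=64$ for $t\ge0$ and $a=16$ for $t<0$,*
$$M_n=95^{k-s}(3a-1)^s+64^{k-s}(2a)^s-63^{k-s}(2a-1)^s+32^{k-s}a^s\Bigl(\frac{k-s}{32}+\frac sa\Bigr).$$
2. *For fixed $t$, the ratio $M_n/\lambda^n$ tends to $(191/\lambda^{15})^{s}/\lambda$ if $t\ge0$, and to $(47/\lambda^{11})^{s}/\lambda$ if $t<0$. In particular, $\limsup M_n/\lambda^n=1/\lambda$. For $n\ge700$, we have $M_n<0.70448\,\lambda^n$.*
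3. *For every $n\ge1$, we have $M_n>c_0\lambda^n$, where $c_0=47^5/\lambda^{56}\approx0.69353$. This constant is best possible.*

The threshold 700 is probably not optimal, but Part 1 fails for $n=195$; see Section 6.

**Previous Results.** After bounds by Krzywkowski [3] and Golovach et al. [2], Rote [6] found the growth constant $\lambda$. He proved
$$0.649748\,\lambda^n\le M_n\le2\lambda^{n-2}<0.992579\,\lambda^n$$
and computed $M_n$ up to $n=52$. His upper bound rests on a computer-verified polytope with 55 vertices. Stars of snowflakes are his construction. The trees $T_{13k+1}$ are his "record trees", which he counted but did not prove optimal.

Rosenfeld [4, 5] extended the method to many other families of vertex sets, and Bui [1] studied the growth of general bilinear maps. We know of no previous improvement of the two constants above.

**Techniques.** We use Rote's recursion, together with his ideas of comparing vectors by majorization and convexity and of admitting vectors that belong to no tree. We replace the polytope by three families of small trees, which are already visible among its vertices, and four artificial vectors. A tree is reduced to these *pieces* from the leaves upward, and every nontrivial step certifies a definite loss against $\lambda^n$ (Section 4). A large extremal tree can afford so little loss that it must have a hub. What remains is a knapsack problem modulo 13 (Section 5).

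## 2 Preliminaries

### 2.1 The recursion

Rote [6, Section 4] assigns to each rooted tree a vector $(G,S,L,d,p,f)$ that counts six kinds of partial solutions. We identify a rooted tree with its vector, and we use the linear functions
$$h=G+d+f,\qquad g=G+d,\qquad m=G+S+d+p,\qquad u=d+p .$$
A single vertex has the vector $v_0=(0,1,0,0,0,1)$. Making the root of $x_2$ a child of the root of $x_1$ gives
$$x_1\star x_2=\bigl(G_1h_2+(S_1+L_1)f_2,\;S_1d_2,\;S_1G_2+L_1g_2,\;d_1m_2+f_1(G_2+S_2),\;p_1u_2+f_1L_2,\;f_1u_2\bigr),$$
and $M(T)=m(T)$. Expanding shows that $m(x\star y)=m(y\star x)$. The only other result that we take from [6] is the inequality $M_{i+j}\ge M_iM_j$ of his Observation 1.

### 2.2 A product for siblings

Denote the unit vectors by $\mathbf G,\mathbf S,\mathbf L,\mathbf d,\mathbf p,\mathbf f$. Define a commutative and associative product on $\mathbb R^6$ by requiring that $h,g,d,m,u$ be multiplicative and that
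$$L(xy)=L(x)u(y)+u(x)L(y).$$
Then $\mathbf d$ is the unit element, $\mathbf G,\mathbf S,\mathbf p,\mathbf f$ are idempotent, and
$$\mathbf{GS}=\mathbf{Gp}=\mathbf{Sp}=\mathbf S,\qquad\mathbf{Gf}=\mathbf f,\qquad\mathbf{Lp}=\mathbf L .$$
The remaining products of unit vectors vanish. Put
$$\Lambda x=v_0\star x=(f,\,d,\,G,\,G+S,\,L,\,d+p).$$
Substitution gives $(\Lambda x)\star y=\Lambda(xy)$. Hence a root whose children carry the subtrees $x_1,\dots,x_k$ has the vector $\Lambda(x_1\cdots x_k)$. Moreover,
$$m(\Lambda x)=(h+S+L)(x),\qquad h(\Lambda x)=(m+f)(x).\tag{1}$$

### 2.3 Three families of trees

Let
$$\ell=\mathbf S+\mathbf f,\qquad K=\mathbf G+\mathbf d,\qquad C=\mathbf L+\mathbf d,\qquad Y=\mathbf S+\mathbf p+\mathbf f .$$
Then $\Lambda\mathbf d=\ell$, $\Lambda\ell=K$, $\Lambda\mathbf G=C$ and $\Lambda C=Y$. A child $\ell$ is a leaf, and a child $K$ is an arm. For $j\ge0$, the trees
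$$C_j=\Lambda(K^j)=\ell+(2^j-1)C,\qquad Y_j=\Lambda C_j=K+(2^j-1)Y$$
have $2j+1$ and $2j+2$ vertices. Note that $C_0=\ell$ and $Y_0=K$.

For $i\ge0$ and $j\ge1$, the tree $X_{i,j}=\Lambda(K^iY_j)$ has $2i+2j+3$ vertices. We abbreviate $r=2^{-i}$ and $q=2^{-j}$. Then
$$X_{i,j}=2^{i+j}\bigl(1-q,\;qr,\;q(2-r),\;2-r,\;0,\;r\bigr).\tag{2}$$
The tree $X_{0,j}$ is a snowflake with $j+1$ arms, rooted at a leaf.

Put $\mu=2/\lambda^2=e^{-\kappa}$, so that $\kappa\approx0.0074493$. By (2),
$$h(X_{i,j})=\lambda^{2i+2j+3}e^{-i\kappa-\varphi(j)},\qquad\varphi(j)=(2j+3)\ln\lambda-\ln(3\cdot2^j-1).\tag{3}$$
The function $\varphi$ is convex. The following rounded values show that it is nonnegative on the positive integers.

| $j$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\varphi(j)$ | 0.0171898 | 0.0031328 | 0 | 0.0021999 | 0.0070348 | 0.0131794 |

## 3 Lower Bound Example: the Balanced Star of Snowflakes

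By (1) and (2), the star with snowflakes $X_{0,j_1},\dots,X_{0,j_k}$ has
$$\prod_\nu(3\cdot2^{j_\nu}-1)+\prod_\nu2^{j_\nu+1}-\prod_\nu(2^{j_\nu+1}-1)+\prod_\nu2^{j_\nu}\sum_\nu2^{-j_\nu}$$
minimal dominating sets. These terms are $h$, $S=m-g$ and $L$ of the product of the snowflakes. For $T_n$ we obtain the formula in Theorem 1.

Let $\Delta=t\varphi(6)$ for $t\ge0$ and $\Delta=|t|\varphi(4)$ for $t<0$. The first term alone gives
$$M(T_n)>\lambda^{n-1}e^{-\Delta},\qquad\Delta\le5\varphi(4)<0.01567 .\tag{4}$$
The function $m+L$ is submultiplicative on nonnegative vectors and bounds $S+L$. For $j\ge4$,
$$(m+L)(X_{0,j})\le\tfrac{33}{47}\,h(X_{0,j}),\qquad(m+L)(X_{1,j})\le\tfrac{41}{47}\,h(X_{1,j}).\tag{5}$$
Thus $M(T_n)\le\lambda^{n-1}e^{-\Delta}\bigl(1+(33/47)^k\bigr)$, and Part 2 of Theorem 1 follows from Part 1.

For $n\ge94$, the inequality of Part 3 follows from (4). For smaller $n$ we need $\ln(\lambda^n/M_n)<-\ln c_0\approx0.36596$. Since $M_{n+2}\ge2M_n$, the left side grows by at most $\kappa$ when $n$ grows by 2. We start from
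$$M_2=2,\qquad M_1=1,\qquad M_7\ge m(X_{1,1})=9,\qquad M_{19}\ge m(X_{4,4})=737 .$$
This gives the bound $0.343$ for even $n\le92$. For odd $n$ in the ranges 1–5, 7–17 and 19–93, it gives $0.3652$, $0.293$ and $0.329$. The optimality of $c_0$ is the case $t=-5$ of Part 2.

It remains to prove that every extremal tree with $n\ge700$ equals $T_n$.

## 4 Reducing a Tree to Small Pieces

### 4.1 Tags and majorization

In a *tagged tree*, each vertex carries a nonnegative vector, its *tag*. The vector of a rooted subtree is obtained by applying $\Lambda$ to the product of the root's tag and the vectors of its children. An ordinary tree has all tags equal to $\mathbf d$. To *attach* $x$ to a vertex means to multiply its tag by $x$.

We define $M$ as $m$ of the vector at the root. It is linear in each tag. Since $m(x\star y)=m(y\star x)$, it does not depend on the choice of the root. A *branch* consists of a non-root vertex and its descendants. Deleting a branch and attaching its vector to the parent preserves $M$.

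Write $x\preceq y$ if
$$y-x=a+a'(\mathbf d-\mathbf p)+a''(\mathbf d-\mathbf f)$$
for some nonnegative vectors $a,a',a''$. Multiplication by nonnegative vectors preserves this relation, and $h$ and $m$ are monotone with respect to it.

The function $M$ is also monotone in each tag. To see this, move the root to the vertex in question and use (1). For $a\ge0$, the values of $h+S+L$ on $a\mathbf p$ and $a\mathbf f$ are $(G+S+L)(a)$ and $h(a)$. Both are at most $(h+S+L)(a)$.

### 4.2 Pieces and prices

Each *piece* $x$ has a *size* $|x|$ and a *price* $w(x)$. The *real* pieces are the trees $C_j$, $Y_j$ and $X_{i,j}$. Their size is their number of vertices, and their price is $\lambda^{|x|}$. There are four artificial pieces:

| piece | $\ell'=\mathbf p+\mathbf f$ | $Z=Y+\mathbf p$ | $U=\mathbf G+C$ | $W=C+Y$ |
|---|---|---|---|---|
| size | 1 | 0 | 0 | 1 |
| price | $\lambda$ | $3$ | $1+\lambda$ | $\lambda+\lambda^2$ |

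A *monomial* is a formal product of pieces, possibly empty. Sizes add and prices multiply. A monomial is *real* if all its factors are real, and *simple* if it has no factor $X_{i,j}$.

We write $\|x\|\le c$ if $x\preceq\sum\alpha_bb$ for finitely many simple monomials $b$, with $\alpha_b\ge0$ and $\sum\alpha_bw(b)\le c$. For nonnegative vectors, such bounds can be added and multiplied. Put
$$\gamma=\lambda^{12}/63\approx1.062308,\qquad\beta=\gamma/\lambda\approx0.748373 .$$
Comparison with $\mathbf d$, $K^6$, $C_6$ and $Y_6$ gives
$$\|\mathbf p\|,\|\mathbf f\|\le1,\qquad\|\mathbf G\|\le\gamma,\qquad\|C\|\le\gamma\lambda<1.508,\qquad\|Y\|\le\gamma\lambda^2 .$$

The monomials $K^j$, $C_j$, $K^iY_j$, $U$ and $\ell'$ are *regular*. For each regular $b$, the vector $\Lambda b$ is majorized by one piece of size $|b|+1$ and price $\lambda w(b)$. For the real ones this holds by definition, and for the others we have $\Lambda U=W$ and $\Lambda\ell'=\mathbf G+\mathbf f\preceq K$.

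We measure losses with
$$\varepsilon=1/1800,\qquad\sigma(s)=\varepsilon\min\{\max\{s,0\},360\}.$$
The function $\sigma$ is monotone and subadditive.

### 4.3 Simple monomials

The *atoms* are $\mathbf G,K,C$ and the four *open* atoms $\ell,\ell',Y,Z$. Their weights are
$$\omega(\mathbf G)=1,\qquad\omega(\ell)=\omega(\ell')=\omega(C)=\sqrt2,\qquad\omega(K)=\omega(Y)=2,\qquad\omega(Z)=3 .$$
Each piece other than $X_{i,j}$ is an atom or was written above as a sum of atoms. A simple monomial $b$ therefore expands into products of atoms, and we extend $\omega$ multiplicatively and additively. Checking single atoms and pieces gives
$$h(b),\,m(b)\le\omega(b)\le\mu^{|b|/2}w(b)\le e^{-\varepsilon|b|}w(b).\tag{6}$$

A product of atoms has a *clash* if its factors include two open atoms, or $C$ and an atom other than $C$, or four copies of $C$.

**Lemma 2.** *A product $a$ of atoms satisfies $\|\Lambda a\|\le\rho\,\omega(a)$, with $\rho$ as follows.*

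| $a$ | has a clash | contains $Z$ | $C^3$ | $C^2$ | $C$ | any other |
|---|---|---|---|---|---|---|
| $\rho$ | 1.254 | 1.339 | 1.415 | 1.5 | 1.514 | 1.508 |

*Proof.* Let $a$ have $k$ factors $C$ and $j$ factors $K$.

Suppose first that no atom is open. If $\mathbf G$ occurs, then $\Lambda a=2^jC$, and we can take $\rho=1.508/\sqrt2^{\,k}$. Otherwise $\Lambda a=(2^j-1)C+\ell+k\mathbf p$, and there are three cases.

- For $k=0$, we can take $\rho=1.508$.
- For $j=0$ and $k\ge1$, this vector is $Y$ if $k=1$ and $Z+(k-2)\mathbf p$ if $k\ge2$. We get $\gamma\lambda^2/\sqrt2<1.514$ and $(k+1)/\sqrt2^{\,k}$, respectively.
- For $j,k\ge1$, it is $W+(2^j-2)C+(k-1)\mathbf p$. We get $\bigl(1.508+(k-0.58)/2\bigr)/\sqrt2^{\,k}<1.22$.

Now suppose that some atom is open. After expanding $K=\mathbf G+\mathbf d$, we may assume $j=0$. Let $a$ have $y$ factors $Y$, $z$ factors $Z$, and $l$ factors $\ell$ or $\ell'$. Then $h=1$, $g=0$, $m=2^y3^z$, $u\le2^z$ and $L=ku$. Hence
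$$\Lambda a=\mathbf G+(m-u)\mathbf d+u\mathbf f+ku\mathbf p,\qquad\omega(a)=m\sqrt2^{\,k+l}.$$

If $k=0$, then $\Lambda a\preceq K+(m-1)\mathbf d$, which gives $\rho=(1+1.015/m)/\sqrt2^{\,l}$. For a single open atom, this is below $1.508$, and below $1.339$ if that atom is $Z$. For several open atoms it is below $1.254$.

If $k\ge1$, we form $u$ copies of $\ell'$ and obtain $\|\Lambda a\|\le1.063+m+(k-0.58)u$. We distinguish $m=1$ (then $l\ge1$ and $u\le1$), $m=2$ (then $u\le1$), and $m\ge3$ (then $u\le2m/3$). The resulting values of $\rho$ are
$$\frac{k+1.483}{\sqrt2^{\,k+1}},\qquad\frac{k+2.483}{\sqrt2^{\,k+2}},\qquad\frac{2k+2.903}{3\sqrt2^{\,k}},$$
and all are below $1.25$. ∎

**Lemma 3.** *Let $b$ be simple and not regular. Then $\|\Lambda b\|\le\eta\,\lambda w(b)$ for some $\eta\le e^{-\varepsilon(|b|+1)}$. If $b=K^i\ell$, we can take $\eta=\mu^i$. For all other real $b$, we can also achieve $\eta\le0.983$.*

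*Proof.* By Lemma 2 and (6), the value $\eta=1.067\mu^{|b|/2}$ is always admissible. It is at most $e^{-\varepsilon(|b|+1)}$ when $|b|\ge30$. Since $0.983<e^{-30\varepsilon}$, we are done whenever we reach $\eta\le0.983$.

We first treat three exceptional cases.

- If $b$ contains $Z$, take $\eta=1.339/\lambda$.
- If $b=W$, then $\Lambda b=K+\ell+\ell'$, so $\eta=(\lambda+2)/(\lambda+\lambda^2)<0.996<e^{-2\varepsilon}$.
- If $b=K^i\ell$ or $K^i\ell'$ with $i\ge1$, then $\Lambda b\preceq2^iK$, so $\eta=\mu^i\le e^{-\varepsilon(2i+2)}$.

In all other cases $b$ has at least two factors. Choose an atom from each factor independently, with probability proportional to its contribution to $\omega$. Let $P$ be the probability of a clash. By Lemma 2 and (6), we can take
$$\eta=\mu^{|b|/2}(1.508-0.254P)/\lambda .$$
If $P\ge1/2$, then $\eta<0.973$. If $P\ge0.41$, then $\eta\le0.99\mu^{|b|/2}$, which suffices when $b$ is not real. We go through the following cases in order.

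(a) *Some factor is $U$ or $W$.* It yields $C$ with probability between $0.41$ and $0.59$. Whatever atom a second factor yields, a clash therefore has probability at least $0.41$.

(b) *Some factors, but not all, have the form $C_j$ with $j\ge1$.* Such a factor yields $C$ with probability at least $1/2$, and the other factors never do. Hence $P\ge1/2$.

(c) *All factors have this form.* With three or more factors, $|b|\ge9$, and Lemma 2 gives $\eta=1.415\mu^{9/2}/\lambda<0.97$. For $b=C_iC_j$ with $i+j=s$, we have $P\ge2^{-\lfloor s/2\rfloor}$, and Lemma 2 gives
$$\eta=\mu^{s+1}\bigl(1.5-0.246\cdot2^{-\lfloor s/2\rfloor}\bigr)/\lambda .$$
For $s\ge9$ this is below $1.5\mu^{10}/\lambda<0.981$. For $2\le s\le8$, the maximum is at $s=6$ and is below $0.9825$.

(d) *All factors are among $K$, $Y_j$, $\ell$, $\ell'$, and at least two differ from $K$.* If one of them is $\ell$ or $\ell'$, then $P\ge1/2$. Otherwise $P\ge1/4$, which gives $\eta<0.981$ for $|b|\ge10$. Only $b=Y_1^2$ is left. Here $\Lambda b=C_2+5K+4\mathbf d+3\mathbf f$, so $\eta=(\lambda^5+5\lambda^2+7)/\lambda^9<0.977$. ∎

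### 4.4 Products of the pieces $X_{i,j}$

A *splitting* of a vector $y$ is a representation $y=y'+z\mathbf f$, with $y'\ge0$ and $z\ge0$, together with a bound $\|y'\|\le c$. We call $X_{i,j}$ *special* if $i\le1$ and $4\le j\le7$. A special piece has size at most $17+2i$.

**Lemma 4.** *Let $x$ be a product of pieces $X_{i,j}$. Suppose it has $k_0$ special factors with $i=0$ and $k_1$ with $i=1$, and that its other factors have total size $s$. Then $x/w(x)$ has a splitting with the following properties.*

1. *If $x$ is a single piece, then $c+\beta z\le e^{-\varepsilon(|x|+1)}$.*
2. *If $x$ is not empty, then $c+\beta z\le e^{-\sigma(|x|+1)}$.*
3. *$\lambda c+z\le e^{-\varepsilon s}\mu^{k_1}\bigl(1+0.42\cdot0.78^{k_0}0.93^{k_1}\bigr)$.*

*Proof.* (1) Let $\hat X=X_{i,j}/w(X_{i,j})$ and $\tau=\mu^{i+j}/\lambda^3$. From $e^y\ge1+y$ we get
$$e^{-\varepsilon(2i+2j+4)}/\tau\ge2.85385+0.01808(i+j).$$

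For $j\ge2$, formula (2) can be rewritten with nonnegative coefficients as
$$\hat X=\tau\bigl[q(2-r)U+(1-3q+qr)K+(1-r+q)\mathbf d+qr\,\ell+r(1-q)\mathbf f\bigr].\tag{7}$$
We split off the last term. Inserting the prices gives
$$c+\beta z\le\tau\,[3.01496-0.2516r-0.2058q+0.2666qr].\tag{8}$$
It therefore suffices that
$$0.01808(i+j)+0.2516r+0.2058q-0.2666qr\ge0.1612 .$$
This is clear for $i+j\ge9$. Over the remaining pairs, the minimum is at $(i,j)=(3,3)$ and exceeds $0.1614$.

For $j=1$ we use
$$\hat X=\tfrac\tau2\bigl[U+rC_i+(2-r)\mathbf d+r\mathbf f\bigr].\tag{9}$$
Since $\|rC_i\|\le\lambda\min\{\mu^{-i},\gamma\}\le\lambda+0.011i$, we get
$$c+\beta z\le\tfrac\tau2\,[5.839+0.011i-0.2516r].\tag{10}$$
Now it suffices that $0.025i+0.2516r\ge0.096$. The left side is smallest at $i=3$, where it exceeds $0.106$.

(2, 3) For a splitting, let $a=h(y')$. Then $a\le c$ by (6), and $a+z=h(y)$. The product of two splittings is a splitting with
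$$c=c_1c_2,\qquad a=a_1a_2,\qquad z=z_1h(y_2)+a_1z_2 .$$
We estimate $c+\alpha z$ for any $0\le\alpha\le\beta$.

For a special piece, define $\theta\ge a$ by $c=\beta a+(1-\beta)\theta$. Then $c+\beta z=\beta h+(1-\beta)\theta$, where $h=\tau(3-q)\le\mu^i$. The quotient of the bound (8) by $h$ increases with $q$, and $q\le1/16$. Hence $c+\beta z\le0.943h$ for $i=0$ and $c+\beta z\le0.9821h$ for $i=1$. It follows that $\theta\le0.78h$ and $\theta\le0.93h$, respectively.

Since $a\le\theta$, we have $c\le\alpha a+(1-\alpha)\theta$. Chebyshev's sum inequality gives $\prod c\le\alpha\prod a+(1-\alpha)\prod\theta$. For the product of all special factors, we thus have
$$c+\alpha z\le\mu^{k_1}\bigl(\alpha+(1-\alpha)\,0.78^{k_0}0.93^{k_1}\bigr).\tag{11}$$

A piece $X$ that is not special satisfies $h(\hat X)\le e^{-\varepsilon(|X|+1)}$ by (3). Indeed, $\varphi(j)-\varepsilon(2j+4)$ is nonnegative outside $4\le j\le7$. Inside this range it is at least $-0.01$, while $i\ge2$ and $2(\kappa-2\varepsilon)>0.01$. By Part 1 and
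$$c+\alpha z\le c_1(c_2+\alpha z_2)+\alpha z_1h(y_2),$$
including such a factor multiplies the bound (11) by $e^{-\varepsilon(|X|+1)}$.

Taking $\alpha=1/\lambda$ proves Part 3. For Part 2 take $\alpha=\beta$. Special pieces have size at most 19, so it remains to see that $\beta+(1-\beta)0.93^k\le e^{-\sigma(20k)}$. The logarithm of the left side is convex and decreasing in $k$. It is $0$ at $k=0$ and below $-0.2$ at $k=18$. ∎

### 4.5 The reduction

Suppose that all tags of a rooted tree $B$ are monomials. We define $|B|$ and $w(B)$ by combining the sizes and prices of the tags with size 1 and price $\lambda$ for each vertex.

**Proposition 5.** *Let such a tree $B$ be a branch of a tagged tree $T$. We can delete $B$ and attach to its parent a monomial $b$, which is simple or a single piece, so that the new tree $T'$ satisfies*
$$\frac{M(T)}{w(B)}\le e^{-\delta}\,\frac{M(T')}{w(b)}\qquad\text{for some }\delta\ge\sigma(|B|-|b|).$$
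*If $B$ is an ordinary tree, then either $B$ is a real piece and $b=B$, or $\delta\ge6\varepsilon$.*

*Proof.* We repeatedly work on a childless vertex $v$ of $B$. Let $\Phi$ be the current value of $M$, divided by the price of what currently stands in place of $B$. Each step will satisfy $\Phi_{\rm old}\le e^{-\delta'}\Phi_{\rm new}$, with a loss $\delta'$ that is at least $\sigma$ of the decrease in size. Subadditivity then proves the inequality.

*The tag $y$ of $v$ is simple.* We delete $v$ and attach $\Lambda y$ to its parent. If $y$ is regular, we replace $\Lambda y$ by the corresponding piece; this is a *regular step*, and it preserves size and price. Otherwise we apply Lemma 3. By linearity and monotonicity, one of the monomials in the majorizing combination gives a loss of at least $-\ln\eta\ge\varepsilon(|y|+1)$.

*The tag is $yx$, where $y$ is simple and $x$ is a nonempty product of pieces $X_{i,j}$.* By Lemma 4,
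$$yx/w(x)=yx'+z\,h(y)\mathbf f,\qquad\|x'\|\le c .$$
A childless vertex with tag $\mathbf f$ has the vector $\mathbf G\preceq K^6/63$. Together with (6), this gives
$$\Phi\le c\,\Phi_1+\beta z\,e^{-\varepsilon|y|}\Phi_2\le e^{-\sigma(|x|+1)}\max\{\Phi_1,\;e^{-\varepsilon|y|}\Phi_2\}.$$
Here $\Phi_1$ results from replacing $x$ by a suitable simple monomial, and $\Phi_2$ from deleting $v$ and attaching $K^6$ to its parent. We take the alternative that attains the maximum. If $v$ survives, its tag is now simple, so the process terminates.

Finally, let $B$ be ordinary. As long as all steps are regular, the attached pieces are real and are the original subtrees. The first irregular step, if there is one, loses at least $\kappa>6\varepsilon$ in the first case. It loses at least $6\varepsilon$ in the second case, because $|x|\ge5$. ∎

**Corollary 6.** *If all tags of $B$ are monomials, then*
$$h(B),\,m(B)\le w(B),\qquad(h+m+f)(B)\le\tfrac3{\sqrt2}\,w(B).$$
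*In particular, $M_n\le\lambda^n$.*

*Proof.* Place $B$ below a new root with tag $\mathbf f$, $\mathbf S$ or $\mathbf G+\mathbf f$. Then $M$ equals $h(B)$, $m(B)$ or $(h+m+f)(B)$, respectively. By Proposition 5, it suffices to check the inequalities for simple monomials and for the pieces $X_{i,j}$.

For $h$ and $m$, use (6), (3), and the bound $m(\hat X)\le c$ together with Lemma 4(1). Next, (2) gives $(h+m+f)(\hat X)\le6/\lambda^3<3/\sqrt2$. A product of atoms without an open atom has $f=0$, so $h+m+f\le2\omega$. A product with an open atom has $f=h$. Each open atom satisfies $2h+m\le3\omega/\sqrt2$, and further factors preserve this inequality. ∎

## 5 The Upper Bound

### 5.1 Branches with almost maximal $h$

**Lemma 7.** *Let $B$ be an ordinary rooted tree with a branch $X_{i,j}$. Then $h(B)\le0.983\,\lambda^{|B|}$.*

*Proof.* Let $v$ be the parent of this branch. Deleting the branch leaves a tree $B'$ with $N$ vertices. Let $\psi(x)$ be $\lambda^{-N}$ times the value of $h$ for $B'$ with $x$ attached to $v$. We must bound $\psi(\hat X)$. By monotonicity and Corollary 6, $\|x\|\le c$ implies $\psi(x)\le c$.

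For $\mathbf f$ and $U$ we can do better. By (1), the value $h$ of a tagged tree equals the value $M$ after attaching $\mathbf G$ to its root. Add six arms to the root of $B'$, and root the resulting tree at $v$. Write its vector as $\Lambda y$, where $y$ is the product of the children of $v$. Since $\mathbf G\preceq K^6/63$,
$$\psi(x)\le\frac{m(\Lambda y\star x)}{63\,\lambda^N}\qquad\text{for }x\ge0 .$$
We have $m(\Lambda y\star\mathbf f)=h(y)$ and $m(\Lambda y\star U)=(h+m+f)(\Lambda y)$. Corollary 6 therefore yields
$$\psi(\mathbf f)\le\beta,\qquad\psi(U)\le3\gamma/\sqrt2<w(U)-0.1659 .$$
Thus $\psi(\hat X)$ is at most the bound (8) or (10), reduced by $0.1659$ times the coefficient of $U$ in (7) or (9).

We have $0.983/\tau\ge2.81158+0.02094(i+j)$. For $j=1$ it remains to note that $0.03i+0.2516r\ge0.009$. For $j\ge2$ we need
$$0.02094(i+j)+0.2516r+0.5376q-0.4325qr\ge0.2034 .$$
This is clear for $i+j\ge10$. Over the remaining pairs, the minimum is at $(i,j)=(3,4)$ and exceeds $0.208$. ∎

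**Lemma 8.** *Let $B$ be an ordinary rooted tree with $h(B)>0.983\,\lambda^{|B|}$. Then the pair $(|B|,h(B))$ has one of the forms*
$$(2a,\;2^a)\quad\text{with }a\ge1,\qquad\bigl(2a+2j+3,\;2^a(3\cdot2^j-1)\bigr)\quad\text{with }a\ge0,\ j\ge1,$$
*where $a=0$ occurs only for the snowflake $B=X_{0,j}$.*

*Proof.* As long as some vertex has both a child $\ell$ and a child $K$, delete that $K$. Since $K\ell=2\ell$, this removes two vertices and halves the vector, so the hypothesis persists.

Now apply the process of Proposition 5, with $B$ below a root tagged $\mathbf f$. Suppose there is an irregular step, and consider the first one. Its tag is real. It is simple by Lemma 7, and it is not $K^i\ell$. Lemma 3 and Corollary 6 then give $h(B)\le0.983\,\lambda^{|B|}$, a contradiction.

So the remaining tree is a real piece. The pieces $C_j$, and the pieces $Y_j$ with $j\ge1$, have $h/w<0.75$. This leaves $K$ and $X_{i,j}$, and the claim follows from (2). ∎

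### 5.2 Finding the hub

From now on, $n\ge700$ and $M(T)=M_n$. Root $T$ at a centroid, so that the branches $B_1,B_2,\dots$ at the root have at most $n/2$ vertices each.

**Lemma 9.** $M(T)\le\prod_\nu h(B_\nu)+0.0004\,\lambda^{n-1}$.

*Proof.* We have $\sum\sigma(|B_\nu|)\ge699\varepsilon$. This is clear if no branch has more than 360 vertices. If one does, the others have at least 360 vertices together, and the sum is at least $720\varepsilon$.

Apply Proposition 5 to each branch in turn, with total loss $\delta$. Only the root remains. Its tag is $bx$, where $b$ is simple and $x$ is as in Lemma 4, with parameters $k_0,k_1,s$. Put $D=\delta+\varepsilon(|b|+s)$. Each branch contributes at least $\sigma(|B_\nu|)$ to $\delta+\varepsilon|bx|$. Hence
$$D\ge\varepsilon(699-17k_0-19k_1).\tag{12}$$

Every simple monomial $y$ satisfies $m(\Lambda y)\le\lambda e^{-\varepsilon|y|}w(y)$. For irregular $y$ this follows from Lemma 3 and (6). For regular $y$ it follows from (6) and Lemma 4(1). Using the splitting of $x$, we obtain
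$$m(\Lambda(bx))\le e^{-\varepsilon|b|}(\lambda c+z)\,w(bx).$$
Let $\xi=k_0+k_1/4$, and note that $0.93^4<0.78$. By (4) and Lemma 4(3),
$$D+\kappa k_1<0.01567+\ln\bigl(1+0.42\cdot0.78^\xi\bigr).\tag{13}$$
By (12), the left side is at least $0.388-\xi/80$. Thus
$$\xi/80+\ln\bigl(1+0.42\cdot0.78^\xi\bigr)>0.372 .$$
The function on the left is convex, and it is below $0.363$ at $\xi=0$ and at $\xi=29$. Therefore $\xi>29$, and (13) now gives $\delta<0.016$.

Since $5\cdot6\varepsilon>0.016$, at most four branches are not real pieces. Each of them has produced at most one special factor. So the branches of the original tree $T$ that are special pieces contribute more than 25 to $\xi$.

Let $y$ be the product of these branches, and $y'$ the product of the other branches. By (5) and $(41/47)^4<33/47$, we have $(m+L)(y)\le(33/47)^{25}w(y)$. Since $L(y')\le m(\Lambda y')$, Corollary 6 gives $(m+L)(y')\le(1+\lambda)\lambda^{n-1}/w(y)$. Hence
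$$(S+L)(yy')\le(1+\lambda)(33/47)^{25}\lambda^{n-1}<0.0004\,\lambda^{n-1},$$
and (1) completes the proof. ∎

### 5.3 Distributing the arms

By Lemma 9 and (4), $\prod h(B_\nu)>0.984\,\lambda^{n-1}$. Every branch has $h(B_\nu)\le\lambda^{|B_\nu|}$, so every branch satisfies the hypothesis of Lemma 8. Let $A$ be the sum of the parameters $a$, and let $j_1,j_2,\dots$ be the parameters $j$ of the branches of the second form. Then
$$\prod_\nu h(B_\nu)=\lambda^{n-1}e^{-E},\qquad E=A\kappa+\sum\varphi(j_\nu).$$
Put
$$P=A+\sum\max\{j_\nu-5,0\},\qquad Q=\sum\max\{5-j_\nu,0\}.$$
Counting vertices gives $P-Q\equiv t\pmod{13}$. We compare $E$ with $\Delta$ in two steps.

First, convexity gives $E\ge P\varphi(6)+Q\varphi(4)$. Unless $A=0$ and all $j_\nu\in\{4,5,6\}$, the difference is at least
$$\min\{\kappa-\varphi(6),\;\varphi(7)-2\varphi(6),\;\varphi(3)-2\varphi(4)\}>0.0026 .$$

Second, $P\varphi(6)+Q\varphi(4)=\Delta$ for the pair $(P,Q)=(\max\{t,0\},\max\{-t,0\})$. Any other pair has $P,Q\ge1$ with $P-Q=t$, or $P-Q\ge t+13$, or $P-Q\le t-13$. Its value therefore exceeds $\Delta$ by at least
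$$\min\{\varphi(4)+\varphi(6),\;8\varphi(6)-5\varphi(4),\;6\varphi(4)-7\varphi(6)\}>0.0019 .$$

If neither excess occurs, then all branches are snowflakes and $T=T_n$. Otherwise Lemma 9 gives
$$M(T)\le\lambda^{n-1}\bigl(e^{-\Delta-0.0019}+0.0004\bigr)<\lambda^{n-1}e^{-\Delta}<M(T_n),$$
contrary to the choice of $T$. This proves Theorem 1. ∎

## 6 Outlook and Open Questions

We have not determined $M_n$ for $53\le n<700$, and $T_n$ is not optimal throughout this range. For an example, divide a path $v_1\dots v_{21}$ into seven consecutive triples. Give six arms to both ends of every triple, and one further arm to each of $v_1$, $v_3$ and $v_{21}$. This tree has 195 vertices.

Choose at random one vertex of each triple and one of the two new vertices of each arm. Each chosen vertex is the only one to dominate some leaf or the middle of some triple. The chosen set is therefore a minimal dominating set unless an end of a triple stays undominated. The probability of that event is at most
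$$\frac2{384}+\frac{11}{288}+\frac1{576}=\frac{13}{288}.$$
Hence
$$M_{195}\ge\tfrac{275}{288}\cdot3^7\cdot2^{87}>0.697\,\lambda^{195},\qquad\text{whereas}\qquad M(T_{195})<0.696\,\lambda^{195}.$$

The best threshold in Part 1 of Theorem 1 thus lies between 196 and 700. Heuristic estimates for chains of this kind suggest that it is 200. We have no proof of this.

## References

1. V. Bui. Growth of bilinear maps. *Linear Algebra and its Applications*, 2021. arXiv:2005.09540.
2. P. Golovach, P. Heggernes, M. M. Kanté, D. Kratsch, and Y. Villanger. Minimal dominating sets in interval graphs and trees. *Discrete Applied Mathematics* 216 (2017), 162–170.
3. M. Krzywkowski. Trees having many minimal dominating sets. *Information Processing Letters* 113 (2013), 276–279.
4. M. Rosenfeld. Bounding the number of $(\sigma,\rho)$-dominating sets in trees, forests and graphs of bounded pathwidth. arXiv:1904.02943, 2019.
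5. M. Rosenfeld. The growth rate over trees of any family of sets defined by a monadic second order formula is semi-computable. *Proc. SODA 2021*, 776–795.
6. G. Rote. Minimal dominating sets in a tree: counting, enumeration, and extremal results. arXiv:1903.04517, 2019. Preliminary version in *Proc. SODA 2019*, 1201–1214.
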